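\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proof}{\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}
\def\C{\mathbb C}

\begin{document}

\title{A filtration that yields the displacement and split decompositions
of a $Q$-polynomial distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Terwilliger relates the displacement decomposition and the split
decomposition of the standard module of a $Q$-polynomial distance-regular
graph. We give a short proof of this theorem. We read both decompositions off
a single chain of submodules, and we use neither the theory of tridiagonal
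pairs nor Caughman's inequalities.
\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a $Q$-polynomial distance-regular graph of diameter
$D$, with standard module $V$ and with subconstituent algebra $T$ at a fixed
vertex. (The terms are explained in Sections 2 and 3.) The primitive
idempotents $E_h$ and the dual idempotents $E^*_h$ give two flags
\[
F_j=E_0V+\cdots+E_jV,\qquad F^*_i=E^*_0V+\cdots+E^*_iV .
\]
Put $V_{ij}=F^*_i\cap F_j$, and write $\tilde V_{ij}$ for the orthogonal
complement of $V_{i-1,j}+V_{i,j-1}$ in $V_{ij}$. An irreducible $T$-module
with endpoint $\rho$, dual endpoint $\tau$ and diameter $d$ is said to have
{\it displacement} $\rho+\tau+d-D$. Write $V_\eta$ for the span of the
irreducible $T$-modules of displacement $\eta$. The main result of
Terwilliger's paper \cite[Theorem 6.2]{ds} is that
\[
V_\eta=\sum_{i+j=D+\eta}\tilde V_{ij}\quad(0\le\eta\le D),
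\qquad\qquad
\tilde V_{ij}=V_{ij}=0\quad(i+j<D).
\]
We reprove this as Theorem \ref{thm:main}.

\medskip\noindent
The proof in \cite{ds} splits each irreducible $T$-module by the structure
theorem for tridiagonal pairs \cite[Theorem 4.6]{itt}, locates the pieces in
the $\tilde V_{ij}$, and compares two direct sums, one of which comes from a
dimension count. It also relies on Caughman's inequalities $2\rho+d\ge D$ and
$2\tau+d\ge D$ \cite[Lemmas 5.1, 7.1]{caughman}, and on the equality of the
diameter and the dual diameter \cite[Corollary 3.3]{pascasio}. The later
treatments that we know of either quote the theorem
\cite{mamart,tanaka,nucleus} or again pass through the splitting of each
irreducible module \cite{qtet,kim}.

\medskip\noindent
We use none of these ingredients. Consider instead the $T$-modules
$U_k=\sum_{i+j\le k}V_{ij}$ and their layers $L_k=U_k\cap U_{k-1}^\perp$.
Plainly $U_{i+j-1}\subseteq F^*_{i-1}+F_{j-1}$. We apply this inclusion three
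times, and obtain in a few lines each that
\[
U_{D-1}=0,\qquad V_\eta=L_{D+\eta},\qquad L_k=\sum_{i+j=k}\tilde V_{ij}.
\]
The theorem follows at once. Only the basic facts about the Bose--Mesner
algebra and its dual are taken from the literature.

\medskip\noindent
Some of our tools are borrowed. The observation that sums of flag
intersections along a diagonal are invariant subspaces is from Ito, Tanabe and
Terwilliger \cite[Lemmas 4.4, 4.5]{itt}, who apply it within one irreducible
module. The space $U_D$ appears in \cite[Lemma 5.1]{tanaka} and is the nucleus
of \cite{nucleus}. The invertibility of the last distance matrix $A_D$ and of
its dual $A^*_D$ is known, and is used in \cite{nucleus} to study individual
irreducible modules. Products involving these two matrices, or their analogues
for Leonard pairs, are studied in \cite{mamart,switch}. Orthogonality between
opposite flags is used in \cite{kim}. What we add is the direct identification
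of the layers $L_k$, and the proof that $U_{D-1}=0$ by one application of
$A^*_DA_D$.

\section{Preliminaries concerning the subconstituent algebra}

This section fixes the notation. The facts stated before Definition
\ref{setup} are standard, and can be found in \cite{bannai,bcn} and
\cite[Section 3]{sub1}.

\medskip\noindent
Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance
function $\partial$ and diameter $D\ge1$. The {\it standard module} is
$V=\C^X$, with $\langle u,v\rangle=u^t\overline v$. For $0\le i\le D$, the
matrix $A_i$ has $(y,z)$-entry $1$ if $\partial(y,z)=i$ and $0$ otherwise.
These matrices are a basis of the {\it Bose--Mesner algebra} $M$, which is
generated by $A=A_1$. The orthogonal projections $E_0,\ldots,E_D$ onto the
eigenspaces of $A$ are another basis of $M$. With $\circ$ denoting the
entrywise product, define scalars $p^h_{ij}$ and $q^h_{ij}$ by
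\[
A_iA_j=\sum_{h=0}^Dp^h_{ij}A_h,\qquad
E_i\circ E_j=|X|^{-1}\sum_{h=0}^Dq^h_{ij}E_h .
\]
The number $p^h_{ij}$ is zero if one of $h,i,j$ exceeds the sum of the other
two, and is nonzero if one of them equals the sum of the other two. To say
that $\Gamma$ is {\it $Q$-polynomial} for the ordering $E_0,\ldots,E_D$ is to
say that the $q^h_{ij}$ have the same property.

\medskip\noindent
Suppose that this is so, and choose $x\in X$. Define diagonal matrices
$E^*_i$ and $A^*_i$ by
\[
(E^*_i)_{yy}=(A_i)_{xy},\qquad (A^*_i)_{yy}=|X|(E_i)_{xy}\qquad(y\in X).
\]
Each of these two families is a basis of the {\it dual Bose--Mesner algebra}
$M^*$, which is generated by $A^*=A^*_1$. The $E^*_i$ are the orthogonal
projections onto the eigenspaces of $A^*$. Moreover $A^*_0=I$ and
$A^*_iA^*_j=\sum_hq^h_{ij}A^*_h$. All the matrices named so far are real and
symmetric. The {\it subconstituent algebra} $T$ is generated by $A$ and $A^*$,
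so it contains $M$ and $M^*$.

\begin{definition}\label{setup}\rm
The notation above remains in force from now on. Define $\theta_i,\theta^*_i$
by $AE_i=\theta_iE_i$ and $A^*E^*_i=\theta^*_iE^*_i$. For all integers $i,j$
put
\[
F^*_i=\sum_{h\le i}E^*_hV,\qquad F_j=\sum_{h\le j}E_hV,\qquad
V_{ij}=F^*_i\cap F_j,
\]
where $h$ is restricted to $0,\ldots,D$. Thus $F_i=F^*_i=0$ for $i<0$, and
$F_i=F^*_i=V$ for $i\ge D$.
\end{definition}

\noindent
The next two lemmas are known; see \cite[Lemma 3.2]{sub1} and
\cite[Section 4]{nucleus}. We include their short proofs.

\begin{lemma}\label{lem:flags}
For $0\le i\le D$ we have (i) and (ii) below.
\begin{enumerate}
\item[(i)] $AF^*_i\subseteq F^*_{i+1}$ and $A^*F_i\subseteq F_{i+1}$.
\item[(ii)] $A_DF^*_i\perp F^*_{D-i-1}$ and $A^*_DF_i\perp F_{D-i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that one of $r,s,h$ exceeds the sum of the other two. Then
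$E^*_rA_hE^*_s=0$ by the triangle inequality. Also $E_rA^*_hE_s=0$, because
the sum of the squares of its entries is
\[
\mathrm{tr}(E_rA^*_hE_sA^*_h)
=|X|^2\bigl(E_h(E_r\circ E_s)E_h\bigr)_{xx}
=|X|\,q^h_{rs}(E_h)_{xx}=0 .
\]
Take $h=1$ for (i) and $h=D$ for (ii).
\end{proof}

\begin{lemma}\label{lem:inv}
Both $A_D$ and $A^*_D$ are invertible.
\end{lemma}
\begin{proof}
Put $A_{D+1}=0$. For $1\le h\le D$, the product $AA_h$ is a linear combination
of $A_{h-1},A_h,A_{h+1}$ in which $A_{h-1}$ has coefficient
$p^{h-1}_{1h}\ne0$. Hence $A_hv=A_{h+1}v=0$ implies $A_{h-1}v=0$. If $A_Dv=0$,
then descending to $A_0=I$ gives $v=0$. The same argument applies to $A^*_D$,
with $q$ in place of $p$.
\end{proof}

\section{The components of the two decompositions}

In this section we define the spaces that occur in the theorem.

\medskip\noindent
A {\it $T$-module} is a subspace of $V$ invariant under $A$ and $A^*$. These
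two matrices are Hermitian, so if $U$ is a $T$-module then so is $U^\perp$.
Consequently the orthogonal projection onto $U$ commutes with $T$, and $U$ is
spanned by irreducible $T$-modules. An irreducible $T$-module that has nonzero
intersection with $U$ is contained in $U$.

\begin{definition}\rm
For an irreducible $T$-module $W$, the {\it endpoint} $\rho$ is the least $i$
with $E^*_iW\ne0$, and the {\it dual endpoint} $\tau$ is the least $j$ with
$E_jW\ne0$. The {\it diameter} $d$ is one less than the number of $i$ with
$E^*_iW\ne0$. The {\it displacement} is $\rho+\tau+d-D$. For an integer
$\eta$, write $V_\eta$ for the span of the irreducible $T$-modules of
displacement $\eta$.
\end{definition}

\begin{definition}\rm
For $0\le i,j\le D$ put
$\tilde V_{ij}=V_{ij}\cap(V_{i-1,j}+V_{i,j-1})^\perp$. For all other integers
$i,j$ put $\tilde V_{ij}=0$.
\end{definition}

\noindent
We need one elementary fact about irreducible modules, which goes back to
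\cite[Lemma 3.9]{sub1}.

\begin{lemma}\label{lem:top}
If an irreducible $T$-module $W$ has endpoint $\rho$ and diameter $d$, then
the largest $i$ with $E^*_iW\ne0$ is $\rho+d$.
\end{lemma}
\begin{proof}
Otherwise $E^*_hW=0$ for some $h$ strictly between $\rho$ and this largest
index. Then $W\cap F^*_{h-1}=W\cap F^*_h$ is a nonzero proper subspace of $W$.
It is invariant under $A^*$, and under $A$ by Lemma \ref{lem:flags}(i). This
contradicts irreducibility.
\end{proof}

\section{The filtration of the standard module}

In this section we introduce the chain of submodules and show that it is zero
below degree $D$.

\begin{definition}\rm
For an integer $k$ put
\[
U_k=\sum_{\substack{0\le i,j\le D\\ i+j\le k}}V_{ij},
\qquad\qquad L_k=U_k\cap U_{k-1}^\perp .
\]
\end{definition}

\noindent
The $U_k$ increase from $U_{-1}=0$ to $U_{2D}=V$. Therefore
\begin{equation}\label{eq:layers}
V=L_0+L_1+\cdots+L_{2D}\qquad(\text{orthogonal direct sum}),
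\end{equation}
and every other $L_k$ is zero. If $r+s<i+j$ then $r<i$ or $s<j$, so
\begin{equation}\label{eq:key}
U_{i+j-1}\subseteq F^*_{i-1}+F_{j-1}\qquad(0\le i,j\le D).
\end{equation}

\begin{lemma}\label{lem:module}
Every $U_k$ is a $T$-module, and hence so is every $L_k$.
\end{lemma}
\begin{proof}
Let $0\le i,j\le D$. We have $(A-\theta_jI)F_j\subseteq F_{j-1}$ and
$(A^*-\theta^*_iI)F^*_i\subseteq F^*_{i-1}$. Together with Lemma
\ref{lem:flags}(i), this gives
\begin{equation}\label{eq:shift}
(A-\theta_jI)V_{ij}\subseteq V_{i+1,j-1},\qquad
(A^*-\theta^*_iI)V_{ij}\subseteq V_{i-1,j+1}.
\end{equation}
Both right-hand sides lie in $U_{i+j}$, since an index $D+1$ can be replaced
by $D$ and an index $-1$ gives the zero space.
\end{proof}

\begin{proposition}\label{prop:zero}
$U_{D-1}=0$.
\end{proposition}
\begin{proof}
Take $v\in V_{ij}$ with $i,j\ge0$ and $i+j<D$, and put $w=A^*_DA_Dv$. The
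vector $A_Dv$ lies in $F_j$ because $A_D\in M$, and it is orthogonal to
$F^*_{D-i-1}$ by Lemma \ref{lem:flags}(ii). Hence $w$ is orthogonal to
$F_{D-j-1}$ by Lemma \ref{lem:flags}(ii), and to $F^*_{D-i-1}$ because
$A^*_D\in M^*$. By (\ref{eq:key}), $w$ is orthogonal to $U_{2D-i-j-1}$, which
contains $U_{D-1}$. But $w\in U_{D-1}$ by Lemma \ref{lem:module}. So $w=0$,
and $v=0$ by Lemma \ref{lem:inv}.
\end{proof}

\section{The layers and the two decompositions}

In this section we identify the layers $L_k$ in two ways, and deduce the main
theorem.

\begin{proposition}\label{prop:disp}
$V_\eta=L_{D+\eta}$ for every integer $\eta$.
\end{proposition}
\begin{proof}
Let $W$ be an irreducible $T$-module with endpoint $\rho$, dual endpoint
$\tau$ and diameter $d$. Put $\sigma=\rho+d$ and $k=\sigma+\tau$. By Lemma
\ref{lem:top} and the definition of $\tau$, we have $W\subseteq F^*_\sigma$
and $W\perp F_{\tau-1}$. Using (\ref{eq:key}) in the second line, we get
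\begin{align*}
0\ne E_\tau W&\subseteq F^*_\sigma\cap F_\tau\subseteq U_k,\\
0\ne E^*_\sigma W&\subseteq(F^*_{\sigma-1}+F_{\tau-1})^\perp
\subseteq U_{k-1}^\perp .
\end{align*}
Thus $W$ has nonzero intersection with each of the $T$-modules $U_k$ and
$U_{k-1}^\perp$, so it lies in both. That is, $W\subseteq L_k$.

This proves $V_\eta\subseteq L_{D+\eta}$ for every $\eta$. Equality holds
because the $V_\eta$ span $V$ and the sum (\ref{eq:layers}) is direct.
\end{proof}

\begin{proposition}\label{prop:split}
For every integer $k$, the layer $L_k$ is the direct sum of the
$\tilde V_{ij}$ with $i+j=k$.
\end{proposition}
\begin{proof}
Let $0\le i,j\le D$ with $i+j=k$. Take $v\in\tilde V_{ij}$, and let $u$ be its
orthogonal projection onto $U_{k-1}$. This projection commutes with every
$E_h$ and $E^*_h$, so $u\in V_{ij}$. By (\ref{eq:key}) we can write $u=a+b$
with $a\in F^*_{i-1}$ and $b\in F_{j-1}$. Then $a=u-b\in F_j$ and
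$b=u-a\in F^*_i$, so $u\in V_{i-1,j}+V_{i,j-1}$. Hence
$\langle u,u\rangle=\langle v,u\rangle=0$. This shows that
$\tilde V_{ij}\subseteq L_k$.

By definition $V_{ij}\subseteq\tilde V_{ij}+U_{k-1}$, so
$U_k=U_{k-1}+\sum_{i+j=k}\tilde V_{ij}$. The last sum lies in $L_k$, and
therefore equals $L_k$. It is direct because the summands with first index
less than $i$ lie in $F^*_{i-1}$, while
$\tilde V_{ij}\cap F^*_{i-1}=\tilde V_{ij}\cap V_{i-1,j}=0$.
\end{proof}

\begin{theorem}[{Terwilliger \cite[Theorem 6.2]{ds}}]\label{thm:main}
In the setting of Definition \ref{setup}, we have (i)--(iii) below.
\begin{enumerate}
\item[(i)] If $0\le\eta\le D$, then $V_\eta$ is the direct sum of the
$\tilde V_{ij}$ with $0\le i,j\le D$ and $i+j=D+\eta$.
\item[(ii)] If $0\le i,j\le D$ and $i+j<D$, then $\tilde V_{ij}=0$.
\item[(iii)] If $0\le i,j\le D$ and $i+j<D$, then $V_{ij}=0$.
\end{enumerate}
\end{theorem}
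\begin{proof}
By Propositions \ref{prop:disp} and \ref{prop:split}, both spaces in (i) equal
$L_{D+\eta}$. If $i+j<D$, then
$\tilde V_{ij}\subseteq V_{ij}\subseteq U_{D-1}=0$ by Proposition
\ref{prop:zero}.
\end{proof}

\section{Some consequences}

The proof of the theorem is now complete. In this section we note that the
same argument gives the existence of the two decompositions, which \cite{ds}
establishes beforehand, as well as the action of $A$ and $A^*$ on the split
decomposition.

\begin{corollary}[{\cite[Lemmas 4.2, 4.4, Theorem 5.7]{ds}}]
Every displacement lies between $0$ and $D$, and $V$ is the orthogonal direct
sum of $V_0,\ldots,V_D$. For $0\le r,s\le D$, the space $V_{rs}$ is the direct
sum of the $\tilde V_{ij}$ with $i\le r$ and $j\le s$. In particular, $V$ is
the direct sum of all the $\tilde V_{ij}$.
\end{corollary}
\begin{proof}
The first sentence follows from (\ref{eq:layers}) and Propositions
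\ref{prop:zero} and \ref{prop:disp}. The sum of all the $\tilde V_{ij}$ is
direct by (\ref{eq:layers}) and Proposition \ref{prop:split}. Now use
$V_{rs}=\tilde V_{rs}+V_{r-1,s}+V_{r,s-1}$ and induction on $r+s$.
\end{proof}

\begin{corollary}[{\cite[Corollary 6.4, Theorem 7.1]{ds}}]
For $0\le i,j\le D$ we have $\tilde V_{ij}=V_{ij}\cap V_{i+j-D}$, and
\[
(A-\theta_jI)\tilde V_{ij}\subseteq\tilde V_{i+1,j-1},\qquad
(A^*-\theta^*_iI)\tilde V_{ij}\subseteq\tilde V_{i-1,j+1}.
\]
\end{corollary}
\begin{proof}
Put $k=i+j$, so that $V_{i+j-D}=L_k$. Proposition \ref{prop:split} gives
$\tilde V_{ij}\subseteq V_{ij}\cap L_k$. The reverse inclusion holds because
$V_{i-1,j}+V_{i,j-1}\subseteq U_{k-1}$. By (\ref{eq:shift}) and Lemma
\ref{lem:module}, $A-\theta_jI$ maps $\tilde V_{ij}$ into
$V_{i+1,j-1}\cap L_k$. If $i<D$ and $j>0$, this intersection is
$\tilde V_{i+1,j-1}$. Otherwise $V_{i+1,j-1}\subseteq U_{k-1}$ and the
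intersection is zero. The case of $A^*$ is symmetric.
\end{proof}

\noindent
The introduction of \cite{ds} defines displacement using the {\it dual
diameter} $d^*=|\{j: E_jW\ne0\}|-1$ in place of $d$. Our argument also shows
that the two definitions agree.

\begin{corollary}[{\cite[Corollary 3.3]{pascasio}}]
Every irreducible $T$-module $W$ satisfies $d=d^*$.
\end{corollary}
\begin{proof}
Interchanging starred and unstarred symbols leaves each $U_k$ unchanged. After
this interchange, the proofs of Lemma \ref{lem:top} and Proposition
\ref{prop:disp} give $W\subseteq L_{\rho+\tau+d^*}$. Also
$W\subseteq L_{\rho+\tau+d}$, and distinct layers are orthogonal.
\end{proof}

\end{document}
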